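# *Unlimited soliton propagation in lossy optical fibers with nonlinear gain*

Claude

*Autonomous unpublished manuscript*

# Propagação ilimitada de sólitons em fibras óticas dissipativas com ganho não linear

## Abstract

This work studies how far a soliton can travel in a quadratic fiber with linear loss and cubic gain. Simulations by Dall'Agnol et al. (2021) indicate that, for a loss of 1%, a gain of 9% triples the propagation distance. We prove that, in the same fiber and with the same loss, the distance can be infinite. For some gain between 9% and 11.3%, a pulse within 6% of the ideal soliton propagates with no change of shape, and a family of pulses of finite codimension converges to it. Every sufficiently small gain also supports such an exact pulse, with a larger amplitude. Finally, for the unmodified ideal soliton we find the critical ratio of gain to loss, 10.1355…, and prove that it multiplies the distance by an unbounded factor as the loss tends to zero.

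## Resumo

Este trabalho estuda o alcance de sólitons em fibras quadráticas com perda linear e ganho cúbico. Provamos que, com perda de 1% e algum ganho entre 9% e 11,3%, um pulso próximo do sóliton ideal percorre uma distância infinita sem se deformar. Todo ganho suficientemente pequeno também sustenta um pulso exato, de maior amplitude. Para o sóliton ideal, determinamos a razão crítica entre ganho e perda e provamos que ela multiplica o alcance por um fator ilimitado quando a perda tende a zero.

**Palavras-chave**: Sóliton Dissipativo. Meio Quadrático. Ganho Não Linear. Grau de Brouwer.

## Introduction

An optical link is useful only as far as its signal can be detected. Solitons resist dispersion, but they do not resist loss, and so long links need amplification. The amplifier must restore the energy of the pulse without destroying its shape.

Historically, Karamzin and Sukhorukov (1974) found the explicit two-frequency soliton of ideal $\chi^{(2)}$ media. For Kerr media with gain and loss, Pereira and Stenflo (1977) found exact chirped pulses. Selecting a soliton by the balance of its power is a classical idea (KIVSHAR; MALOMED, 1989), and Kapitula (1998) proved persistence results for the weakly perturbed scalar equation. In quadratic media, dissipative solitons were obtained for Ginzburg–Landau models (CRASOVAN et al., 1999) and for spatially localized gain (LOBANOV; BOROVKOVA; MALOMED, 2014).

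The closest work is that of Dall'Agnol et al. (2021), who simulated a $\chi^{(2)}$ fiber with uniform linear loss and cubic gain. With a loss of 1%, the fundamental wave faded at $\xi\approx28$ without gain and at $\xi\approx88$ with a gain of 9%. We know of no later improvement of this factor of three, and of no proof that this model has persistent pulses with a nonzero fundamental wave.

In this context, we prove three results for the same fiber. Theorem 1 gives an infinite distance for every loss up to 1%, with explicit bounds on the gain and on the pulse. Theorem 2 gives an infinite distance with arbitrarily small gain. Theorem 3 gives an unbounded improvement factor for the ideal soliton itself, in the limit of weak loss. No simulation is used.

## Solitons in optical guides

The fundamental wave $a_1$ and the second harmonic $a_2$ satisfy

$$
\begin{aligned}
i\partial_\xi a_1-\tfrac r2\partial_s^2a_1+\bar a_1a_2e^{-i\beta\xi}&=i\mu a_1+i\kappa|a_1|^2a_1,\\
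i\partial_\xi a_2-i\delta\partial_sa_2-\tfrac\alpha2\partial_s^2a_2+a_1^2e^{i\beta\xi}&=i\mu a_2+i\kappa|a_2|^2a_2,
\end{aligned}\tag{1}
$$

with loss $\mu<0$ and gain $\kappa\ge0$. As in Dall'Agnol et al. (2021), we take $r=-1$, $\alpha=-1/4$, $\beta=-1/2$, $\delta=-1/10$, and a detection threshold of 10%. The *propagation distance* of a pulse is the length of the largest interval $[0,\xi_0)$ on which the solution exists and

$$\max_s|a_1(\xi,s)|\ge\tfrac1{10}\max_s|a_1(0,s)|.$$

Put $\tau=12/175$, $t=\tau\xi$, $x=\sqrt{2\tau}\,(s-\xi/5)$, $\varphi=s/5+(4\tau-1/50)\xi$, and

$$a_1=3\tau e^{i\varphi}U(t,x),\qquad a_2=6\tau e^{2i\varphi+i\beta\xi}V(t,x),\qquad \varepsilon=\frac{|\mu|}{\tau},\qquad G=\frac{9\tau^2\kappa}{|\mu|}.$$

With $h=-\partial_x^2+4$, system (1) becomes

$$
\begin{aligned}
iU_t&=hU-6\bar UV-i\varepsilon(1-G|U|^2)U,\\
4iV_t&=hV-6U^2-4i\varepsilon(1-4G|V|^2)V.
\end{aligned}\tag{2}
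$$

A loss of 1% corresponds to $\varepsilon=7/48$. The ideal soliton is $Q=(y,y)$, where $y=\operatorname{sech}^2x$. It is stationary for $\varepsilon=0$ because $hy=6y^2$.

We work in the real Hilbert space $H$ of even complex pairs $Z=(U,V)\in H^1(\mathbb R)^2$, with

$$|w|_h^2=\int|w'|^2+4|w|^2,\qquad\|Z\|^2=2|U|_h^2+|V|_h^2,\qquad\langle Z,\zeta\rangle=\operatorname{Re}\int2U\bar\zeta_1+V\bar\zeta_2 .$$

Since $H^1$ is an algebra, (2) is locally well posed in $H$. Solutions continue, and keep any higher Sobolev regularity, while $\|Z\|$ stays bounded. Define

$$P=\int|U|^2+4|V|^2,\qquad R=\int|U|^4+16|V|^4,\qquad T=\operatorname{Re}\int\bar U^2V,\qquad S=\tfrac12\|Z\|^2-6T.$$

These functionals are invariant under the rotations $(e^{i\theta}U,e^{2i\theta}V)$, whose generator is $\Lambda Z=(iU,2iV)$. Let $J=-i\operatorname{diag}(1,\frac14)$ and $N_G(Z)=-\big((1-G|U|^2)U,\,(1-4G|V|^2)V\big)$. Then

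$$Z_t=JS'(Z)+\varepsilon N_G(Z),\qquad P_t=-2\varepsilon(P-GR).\tag{3}$$

For $k=2,3,4,5$, the integrals $\int y^k$ equal $\frac43,\frac{16}{15},\frac{32}{35},\frac{256}{315}$. Hence $\|Q\|^2=19.2$, $P(Q)=\frac{20}3$ and $R(Q)=\frac{544}{35}$. Gain and loss balance on $Q$ when

$$G=G_*=\frac{175}{408},\qquad\text{that is,}\qquad\frac{\kappa}{|\mu|}=\rho_*=\frac{G_*}{9\tau^2}=10.1355\ldots$$

This balance is not sufficient for stationary propagation, because $Q$ does not solve (2) when $\varepsilon>0$.

## Analytical model

We first collect the estimates near $Q$. Decimal constants in inequalities are rounded in the safe direction.

**Lemma 1.** *For even $w\in H^1$,*

$$\|w\|_{L^2}\le\tfrac12|w|_h,\qquad\|w\|_{L^\infty}\le\tfrac12|w|_h,\qquad\int|w|^3\le\frac{|w|_h^3}{\sqrt{230.4}}.$$

*If moreover $\int y^2w=0$, then $\int y|w|^2\le|w|_h^2/20$. In this case, for $c\ge0$,*

$$\Big|\int(y-cy^3)w\Big|\le K(c)|w|_h,\qquad K(c)^2=\frac{\pi^2}3-\frac{59}{18}+\frac{4c}{525}+\frac{16c^2}{11025}.$$

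*Proof.* The first bound is immediate, and the second follows from $\|w\|_{L^\infty}^2\le\|w\|_{L^2}\|w'\|_{L^2}$. The third is the sharp Gagliardo–Nirenberg inequality, in which $w=y$ gives equality (SZ.-NAGY, 1941).

The problem $hw=\nu yw$ has the even eigenfunctions $y$ and $y^2-\frac67y$, with $\nu=6$ and $\nu=20$. They have no zero and one zero in $x>0$, respectively, so they are the first two by Sturm's theorem. This gives the fourth bound.

The condition $\int y^2w=0$ says that $w$ is $h$-orthogonal to $y$. The last bound therefore holds with

$$K(c)^2=\int\psi\,h^{-1}\psi-\frac1{6.4}\Big(\int\psi y\Big)^2,\qquad\psi=y-cy^3.$$

To evaluate it, use $h^{-1}y^3=(y^2+2y)/20$ and, by Plancherel's theorem and Binet's formula,

$$\int y\,h^{-1}y=2\pi\int_0^\infty\frac{p^2\,dp}{(p^2+1)\sinh^2\pi p}=\frac{\pi^2}3-3.\qquad\blacksquare$$

Let $X$ be the space of $\eta\in H$ with $\operatorname{Re}\int y^2(2\eta_1+\eta_2)=0$ and $\operatorname{Im}\int y^2\eta_2=0$. It is orthogonal to $Q$ in $H$. Its elements can be written as

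$$\eta_1=(m+in)y+f_1+ig_1,\qquad\eta_2=-2my+f_2+ig_2,$$

where $m,n,f_j,g_j$ are real and $\int y^2f_j=\int y^2g_j=0$. Put

$$A^2=76.8m^2+0.4\|f\|^2,\qquad B^2=25.6n^2+0.7\|g\|^2,$$

$$q(\eta)=6\operatorname{Re}\int y(\eta_1^2+2\bar\eta_1\eta_2),\qquad[\eta]^2=\int y\big(\tfrac18|\eta_1|^2+|\eta_2|^2\big).$$

**Lemma 2.** *For $\eta\in X$ and $c\ge0$,*

$$\|\eta\|^2\le\tfrac52A^2+\tfrac{10}7B^2,\qquad[\operatorname{Re}\eta]^2\le\frac{A^2}8,\qquad[\operatorname{Im}\eta]^2\le\frac{B^2}{14},\tag{4}$$

$$\|\eta\|^2-2q\ge A^2+B^2,\qquad-0.5\|\eta\|^2\le q\le0.3\|\eta\|^2,\tag{5}$$

$$18T(Q+\eta)=19.2+3q+18T(\eta),\qquad|18T(\eta)|\le\frac{\|\eta\|^3}{\sqrt{19.2}},\tag{6}$$

$$(P-cR)(Q+\eta)=\tfrac{20}3-\tfrac{544}{35}c+\ell_c(\eta)+P(\eta)-cE(\eta).\tag{7}$$

*Here $0\le P(\eta)\le\|\eta\|^2$ and $E(\eta)=R(Q+\eta)-R(Q)-R'(Q)\eta\ge0$. The linear term satisfies $|\ell_c|\le5.7A$ for $0.38\le c\le0.52$, and $|\ell_{0.388}|\le4.1A$.*

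*Proof.* By orthogonality,

$$\|\eta\|^2=38.4m^2+12.8n^2+\|f\|^2+\|g\|^2,$$

$$q=-19.2m^2-6.4n^2+6\int y\,(f_1^2+2f_1f_2-g_1^2+2g_1g_2).$$

Pointwise,

$$|f_1^2+2f_1f_2|\le2f_1^2+f_2^2,\qquad-(2g_1^2+g_2^2)\le-g_1^2+2g_1g_2\le\tfrac12(2g_1^2+g_2^2).$$

Lemma 1 now gives (4) and (5).

The identity in (6) is an expansion whose linear term vanishes on $X$. The inequality follows from Hölder's inequality, Lemma 1 and $|\eta_1|_h^2|\eta_2|_h\le\|\eta\|^3/\sqrt{27}$.

In (7), $E\ge0$ by convexity, the bound on $P(\eta)$ comes from Lemma 1, and

$$\ell_c=\Big(\frac{3968}{35}c-\frac{56}3\Big)m+2\int(y-2cy^3)f_1+8\int(y-8cy^3)f_2 .$$

By Cauchy–Schwarz, for $\eta$ with $A\neq0$,

$$\frac{\ell_c^2}{A^2}\le\frac{(3968c/35-56/3)^2}{76.8}+\frac{2K(2c)^2+64K(8c)^2}{0.4}.$$

The right side increases for $c\ge0.38$. It is less than $16.5$ at $c=0.388$ and less than $32.3$ at $c=0.52$. ∎

### Solitons with dissipation

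Let $\Xi(\mu,\kappa)$ be the propagation distance when the launched pulse is the ideal soliton $Q$.

**Proposition 1.** *For every $\mu<0$, $\ \Xi(\mu,0)\le10/|\mu|$.*

*Proof.* For $G=0$, (3) gives $P=\frac{20}3e^{-2\varepsilon t}$. Lemma 1 then gives $|T|\le\frac{10}3\|Z\|$, so that

$$S_t=-\varepsilon(\|Z\|^2-18T)\le-\varepsilon\|Z\|(\|Z\|-60),\qquad\big|S-\tfrac12\|Z\|^2\big|\le20\|Z\|.$$

Thus $S$ cannot increase when $\|Z\|\ge60$, while $S\le3000$ when $\|Z\|\le60$. It follows that $S\le3000$ and $\|Z\|\le100$ at all times. Consequently

$$\|U\|_{L^\infty}^2\le\|U\|_{L^2}\|U_x\|_{L^2}\le183e^{-\varepsilon t}.$$

This is less than $0.01$ when $\varepsilon t=|\mu|\xi=10$. ∎

### Solitons with dissipation and gain

**Theorem 1.** *For every $\mu\in[-0.01,0)$ there is a gain $\kappa$, with*

$$9|\mu|<\kappa<11.3|\mu|,$$

*for which (2) has a smooth stationary solution $Z_\varepsilon\in H$ satisfying*

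$$\|Z_\varepsilon-Q\|\le1.7\varepsilon<0.06\|Q\|.$$

*The corresponding value $G_\varepsilon$ of $G$ satisfies $G_\varepsilon=G_*+O(\varepsilon)$. The moduli $|a_1|$ and $|a_2|$ depend only on $s-\xi/5$, and the peak of $|a_1|$ is at least 91% of its ideal value. In particular, the propagation distance is infinite.*

*Proof.* **Step 1: normalization.** Let $\mathcal K=\{\eta\in X:A^2+B^2\le0.04\}$. By (4), $\|\eta\|^2\le0.1$ on $\mathcal K$. For $Z=(U,V)=Q+\eta$ with $\eta\in\mathcal K$, define

$$\lambda=\frac{\|Z\|^2}{18T(Z)},\qquad\Gamma=\frac{P(Z)}{R(Z)},$$

$$F=\Big(hU-6\lambda\bar UV-i\varepsilon(1-\Gamma|U|^2)U,\ \ hV-6\lambda U^2-4i\varepsilon(1-4\Gamma|V|^2)V\Big).$$

If $F=0$, then $\lambda Z$ is a stationary solution of (2) with $G=\Gamma/\lambda^2$. The choice of $\lambda$ is the usual Nehari normalization, and the choice of $\Gamma$ is the power balance. They give

$$\langle F,Z\rangle=0,\qquad\langle F,\Lambda Z\rangle=-2\varepsilon(P-\Gamma R)=0.\tag{8}$$

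By (5) and (6), $19\le18T(Z)\le19.3$ and

$$1\le\lambda\le1+0.136\|\eta\|^2.\tag{9}$$

Taking $c=0.52$ in (7) gives $P-0.52R\le-1.41+1.14+0.1<0$. Thus $0<\Gamma<0.52$ on $\mathcal K$.

**Step 2: the main inequality.** By (8), $\langle F,\eta\rangle=-\langle F,Q\rangle$. Direct expansion gives $\langle F,Q\rangle=19.2-\lambda(19.2+q)+\varepsilon D$, where

$$D=2\int y(1-\Gamma|U|^2)\operatorname{Im}\eta_1+4\int y(1-4\Gamma|V|^2)\,g_2 .$$

Substituting the value of $\lambda$, we obtain

$$\langle F,\eta\rangle=\frac{19.2\big(\|\eta\|^2-2q-18T(\eta)\big)+q\|\eta\|^2}{18T(Z)}-\varepsilon D.\tag{10}$$

On $\mathcal K$ we have $|18T(\eta)|+|q|\,\|\eta\|^2/19.2\le0.075\|\eta\|^2$. By (4) and (5), the fraction in (10) is therefore at least

$$0.994\Big(A^2+B^2-0.075\big(\tfrac52A^2+\tfrac{10}7B^2\big)\Big)\ge0.807A^2+0.887B^2.$$

To estimate $D$, write $|y+\eta_j|^2=y^2+(2y\operatorname{Re}\eta_j+|\eta_j|^2)$. The terms that come from $1$ and $y^2$ have absolute value at most

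$$\tfrac83|n|+2K(0.52)|g_1|_h+4K(2.08)|g_2|_h\le\Big(\frac{64/9}{25.6}+\frac{0.581}{0.7}\Big)^{1/2}B\le1.06B.$$

Since $\|\eta_j\|_{L^\infty}\le0.159$, the remaining terms have absolute value at most

$$16\Gamma\big(2[\operatorname{Re}\eta]+0.159[\eta]\big)[\operatorname{Im}\eta]\le1.7AB+0.1B^2.$$

Now use $\varepsilon\le7/48$ and $0.248AB\le0.307A^2+0.051B^2$. We conclude that

$$\langle F,\eta\rangle\ge0.5A^2+0.82B^2-1.06\varepsilon B\qquad\text{on }\mathcal K.\tag{11}$$

On the boundary $A^2+B^2=0.04$, the right side is at least

$$0.02+0.32B^2-0.155B\ge0.02-\frac{0.155^2}{1.28}>0.$$

**Step 3: finite-dimensional solutions.** Choose increasing finite-dimensional complex subspaces $Y_k$ whose union is dense in $\{w\in H^1\text{ even}:\int y^2w=0\}$. Put $H_k=(\mathbb Cy\oplus Y_k)^2$ and $X_k=X\cap H_k$.

The restriction of $F$ to $X_k$ defines a continuous vector field on the ellipsoid $\mathcal K\cap X_k$. By Step 2, the linear homotopy from this field to the identity has no zero on the boundary. Its Brouwer degree is therefore one. Hence there is $\eta\in\mathcal K\cap X_k$ for which $F$ annihilates $X_k$.

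Both $Z$ and $\Lambda Z$ belong to $H_k$. On them, the two functionals that define $X$ take the values $(\frac{16}5,0)$ and $(\ast,\frac{32}{15}(1-2m))$, respectively. Since $|m|<0.03$, these two vectors span a complement of $X_k$ in $H_k$. By (8), $F$ annihilates all of $H_k$.

**Step 4: bounds on the pulse and on the gain.** For these solutions $\langle F,\eta\rangle=0$. Thus (11) gives $0.5A^2\le1.06\varepsilon B-0.82B^2$. Maximizing in $B$, we find

$$A\le0.122,\qquad\|\eta\|^2\le\tfrac52A^2+\tfrac{10}7B^2\le2.63\varepsilon^2\le0.056.\tag{12}$$

By (9), $1\le\lambda^2\le1.016$. Since $\eta$ is orthogonal to $Q$, (9) and (12) also give $\|\lambda Z-Q\|\le1.7\varepsilon$. The map $\eta\mapsto\Gamma$ is Lipschitz on $\mathcal K$, so $\Gamma/\lambda^2=G_*+O(\varepsilon)$.

For the upper bound on the gain, (7) with $c=0.478$ gives

$$P-0.478R\le-0.762+0.696+0.056<0.$$

For the lower bound we use

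$$|y+\eta_j|^4-y^4-4y^3\operatorname{Re}\eta_j\le6y^2|\eta_j|^2+4y|\eta_j|^3+|\eta_j|^4.$$

By (4) and (12), $\|\eta_j\|_{L^\infty}\le0.12$ and $[\eta]^2\le0.056/20$. Hence $E\le16\cdot6.48\,[\eta]^2+\|\eta\|^4\le0.3$. Then (7) with $c=0.388$ gives

$$P-0.388R\ge0.636-0.501-0.117>0.$$

Thus $0.388<\Gamma<0.478$, and

$$9.02\le\frac{\Gamma}{9\tau^2\lambda^2}\le11.296.$$

**Step 5: passage to the limit.** Along a subsequence, $\lambda$ and $\Gamma$ converge as numbers, and $\eta$ converges weakly in $H$ and locally uniformly. The nonlinear terms are bounded in $L^2$ and hence converge weakly. The limit satisfies $F=0$ with the limiting constants $\lambda$ and $\Gamma$, because $\bigcup H_k$ is dense in $H$.

The bounds of Step 4 on $\|\lambda Z-Q\|$ and $\Gamma/\lambda^2$ persist. Take $Z_\varepsilon=\lambda Z=(U_\varepsilon,V_\varepsilon)$. The stationary equations show that it lies in every Sobolev space. Finally, Lemma 1 gives $|U_\varepsilon(0)|\ge1-1.7\varepsilon/\sqrt8>0.91$. ∎

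By construction $\operatorname{Im}\int y^2V_\varepsilon=0$, which we use in Theorem 3. We next show that infinite propagation imposes only finitely many conditions on a nearby launched pulse.

**Corollary 1.** *For the loss and gain of Theorem 1, there is a $C^1$ submanifold of $H$ of finite codimension through $Z_\varepsilon$ with the following property. Every pulse on it has infinite propagation distance and converges exponentially to $Z_\varepsilon$.*

*Proof.* The time-one map $\Phi$ of (2) is smooth near its fixed point $Z_\varepsilon$. Its derivative there is $e^{\mathcal L}$, where $\mathcal L=Jh-\varepsilon+\mathcal V$. Here $\mathcal V$ is a real-linear multiplication operator whose coefficients, with their derivatives, vanish at infinity. By Duhamel's formula,

$$e^{\mathcal L}-e^{-\varepsilon}e^{Jh}=\int_0^1e^{(1-t)\mathcal L}\,\mathcal V\,e^{t(Jh-\varepsilon)}\,dt.\tag{13}$$

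Suppose that $\zeta_k\rightharpoonup0$ in $H$. Then $e^{tJh}\zeta_k\to0$ in $L^2_tL^2_{\rm loc}$ by Rellich's theorem and dominated convergence. The same sequence is bounded in $L^2_tH^{3/2}_{\rm loc}$ by the local smoothing of the Schrödinger group (CONSTANTIN; SAUT, 1988). By interpolation and the decay of the coefficients, $\mathcal Ve^{tJh}\zeta_k\to0$ in $L^2([0,1];H)$. So the operator (13) is compact.

Since $e^{Jh}$ is unitary, the spectrum of $e^{\mathcal L}$ in $|z|>e^{-\varepsilon}$ consists of isolated eigenvalues of finite multiplicity. Choose $\varrho\in(e^{-\varepsilon},1)$ such that the circle $|z|=\varrho$ misses the spectrum. The strong stable manifold theorem (HIRSCH; PUGH; SHUB, 1977) gives a local invariant $C^1$ manifold, tangent to the spectral subspace for $|z|<\varrho$. On it,

$$\|\Phi^k(Z)-Z_\varepsilon\|\le C\varrho^k\|Z-Z_\varepsilon\|.$$

This subspace has finite codimension. Local well-posedness controls the intermediate times. After shrinking the manifold, $\max|U|$ stays above the detection threshold. ∎

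The gain can be lowered as much as desired if the amplitude of the pulse is raised.

**Theorem 2.** *There is $c_0>0$ with the following property. If $\mu<0$, $0<\kappa\le10|\mu|$ and $\kappa|\mu|\le c_0$, then (1) has a solution whose moduli $|a_1|$ and $|a_2|$ are nonzero, localized and depend only on $s-\xi/5$. In particular, for a loss of 1%, every sufficiently small gain allows an infinite propagation distance.*

*Proof.* For $0<\vartheta\le1$ and $\omega=4/\vartheta-4$, seek a solution of (2) of the form $\vartheta^{-1}\big(e^{i\omega t}u,\,e^{2i\omega t}v\big)(x/\sqrt\vartheta)$. With $\sigma=\vartheta\varepsilon$ and $\Gamma=G/\vartheta^2$, the equations become

$$
\begin{aligned}
-u''+4u-6\bar uv-i\sigma(1-\Gamma|u|^2)u&=0,\\
-v''+(32-28\vartheta)v-6u^2-4i\sigma(1-4\Gamma|v|^2)v&=0.
\end{aligned}\tag{14}
$$

They also make sense at $\vartheta=0$.

We use a result of Lopes (2009), in the form given by Chen and Wang (2026, Theorem 1.1). For every $b>0$, the system

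$$-p''+p=pw,\qquad-w''+bw=p^2/2$$

has a unique positive even solution in $H^1(\mathbb R)^2$. This solution depends smoothly on $b$, and the kernel of the real linearization is spanned by $(p',w')$.

After rescaling, with $b=8-7\vartheta$, this gives a smooth curve $Q_\vartheta=(u,v)$, $0\le\vartheta\le1$, of positive solutions of (14) with $\sigma=0$. We have $Q_1=Q$, and the real linearization has no even kernel. On imaginary perturbations $i(u\theta_1,v\theta_2)$, the quadratic form of the linearization is

$$\int2u^2(\theta_1')^2+v^2(\theta_2')^2+6u^2v(\theta_2-2\theta_1)^2 .$$

So the full linearization on $H$ has kernel $\mathbb R\Lambda Q_\vartheta$. It is symmetric and Fredholm of index zero.

Let $\mathcal F(Z)$ be the left side of (14), with $\Gamma=P(Z)/R(Z)$. Consider the system

$$\mathcal F(Z)=k\Lambda Q_\vartheta,\qquad\langle Z,\Lambda Q_\vartheta\rangle=0$$

for $(Z,k)\in H\times\mathbb R$. Its derivative at $(Q_\vartheta,0)$, for $\sigma=0$, is invertible. The implicit function theorem and compactness give solutions near $(Q_\vartheta,0)$ that are continuous on $0\le\vartheta\le1$, $0\le\sigma\le\sigma_0$. As in (8), $\langle\mathcal F(Z),\Lambda Z\rangle=0$, which forces $k=0$.

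We thus obtain solutions of (14), with both components nonzero, for the ratio

$$\frac\kappa{|\mu|}=\rho(\vartheta,\sigma):=\frac{\vartheta^2\,\Gamma(\vartheta,\sigma)}{9\tau^2}.$$

Decrease $\sigma_0$ so that $\Gamma\ge c_1>0$ throughout and $\rho(1,\sigma)>10$. This is possible because $\rho(1,0)=\rho_*>10$. Put $c_0=c_1\sigma_0^2/9$ and $\vartheta_1=\min(1,\sigma_0/\varepsilon)$.

The function $\vartheta\mapsto\rho(\vartheta,\vartheta\varepsilon)$ is continuous on $[0,\vartheta_1]$ and vanishes at $0$. If $\vartheta_1=1$, its value at $\vartheta_1$ exceeds $10$. Otherwise that value is at least $c_0/\mu^2$. In both cases it is at least $\kappa/|\mu|$, and the intermediate value theorem completes the proof. ∎

Finally, we return to the ideal soliton as the launched pulse. The argument adapts the Lyapunov method of Weinstein (1986), with $Z_\varepsilon$ as the reference state.

**Theorem 3.** *Let $\Delta=|\mu|+\big|\kappa/|\mu|-\rho_*\big|$. There are constants $c,C>0$ such that, if $\Delta\le c$, the solution launched at $Q$ exists and stays within $C\sqrt\Delta$ of a rotation of $Q$ for*

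$$0\le\xi\le\frac c{|\mu|}\log\frac1\Delta .$$

*Consequently,*

$$\frac{\Xi(\mu,\kappa)}{\Xi(\mu,0)}\ge\frac c{10}\log\frac1\Delta\longrightarrow\infty\qquad\text{as }\mu\to0\text{ and }\kappa/|\mu|\to\rho_* .$$

*Proof.* **Step 1: coercivity.** Any $\zeta\in H$ with $\operatorname{Im}\int y^2\zeta_2=0$ can be written as $\nu Q+\eta$, with $\nu\in\mathbb R$ and $\eta\in X$. The cross terms vanish, so (5) gives

$$\langle S''(Q)\zeta,\zeta\rangle=\|\zeta\|^2-2q(\zeta)\ge-19.2\nu^2+A^2+B^2.$$

If $P'(Q)\zeta=0$, then $\nu=1.4m-0.15\int y(f_1+4f_2)$. By Lemma 1,

$$19.2\nu^2\le19.2\Big(\frac{1.96}{76.8}+\frac{0.15^2\cdot16.5\,K(0)^2}{0.4}\Big)A^2\le0.71A^2.$$

The form is therefore coercive on this hyperplane. Hence, for a large constant $M$, the form $\frac12\langle S''(Q)\zeta,\zeta\rangle+M(P'(Q)\zeta)^2$ is coercive on all $\zeta$ with $\operatorname{Im}\int y^2\zeta_2=0$.

**Step 2: modulation.** Define $\theta(t)$ continuously by $2\theta=\arg\int y^2V$, with $\theta(0)=0$. Put $W=(e^{-i\theta}U,e^{-2i\theta}V)=Z_\varepsilon+\zeta$. Then $\operatorname{Im}\int y^2\zeta_2=0$.

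By Theorem 1, both $\|\zeta(0)\|$ and $d=|G-G_\varepsilon|$ are $O(\Delta)$. Since $Z_\varepsilon$ is stationary, $S'(Z_\varepsilon)=O(\varepsilon)$ and

$$W_t=J\big(S'(W)-S'(Z_\varepsilon)\big)+\varepsilon\big(N_G(W)-N_{G_\varepsilon}(Z_\varepsilon)\big)-\theta_t\Lambda W.\tag{15}$$

We work while $\|\zeta\|$ is below a small constant independent of $\varepsilon$. Differentiating $\operatorname{Im}\int y^2W_2=0$ gives $|\theta_t|\le C(\|\zeta\|+d)$.

**Step 3: energy estimate.** Define

$$\mathcal E=S(W)-S(Z_\varepsilon)-\langle S'(Z_\varepsilon),\zeta\rangle+M\big(P(W)-P(Z_\varepsilon)\big)^2.$$

By Step 1 and Taylor's formula, $\mathcal E$ is comparable to $\|\zeta\|^2$, uniformly for small $\varepsilon$.

The derivative of the first three terms is $\langle S'(W)-S'(Z_\varepsilon),W_t\rangle$. We insert the three terms of (15) in turn.

- The first contributes zero, because $J$ is skew.
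- The second contributes at most $C\varepsilon\|\zeta\|(\|\zeta\|+d)$.
- The third contributes $\theta_t\langle S'(Z_\varepsilon),\Lambda\zeta\rangle$, because $\langle S'(Y),\Lambda Y\rangle=0$ for every $Y$. It obeys the same bound.

Moreover, $P(Z_\varepsilon)=G_\varepsilon R(Z_\varepsilon)$, so (3) gives $|P_t|\le C\varepsilon(\|\zeta\|+d)$. Altogether, $\mathcal E_t\le C\varepsilon(\mathcal E+d^2)$. Gronwall's inequality yields

$$\|\zeta(t)\|\le C_1\Delta\,e^{C_1\varepsilon t}.$$

For $\varepsilon t=|\mu|\xi\le(2C_1)^{-1}\log(1/\Delta)$, the right side is at most $C_1\sqrt\Delta$. If $\Delta$ is small, a continuity argument shows that the solution exists and the estimates hold on this whole interval. The fundamental amplitude stays close to its initial value there. Proposition 1 then gives the stated ratio. ∎

No other fixed ratio preserves the shape of $Q$ for so long. Indeed, if $G\ne G_*$, then $P-GR$ is bounded away from zero on a small neighborhood of the rotations of $Q$. By (3), the pulse leaves this neighborhood within a distance $O(1/|\mu|)$.

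## Conclusion

In this work we showed that the factor of three found by Dall'Agnol et al. (2021) is not a limit of their fiber. With the same loss of 1%, a gain below 11.3% and a correction of less than 6% to the launched pulse give an infinite propagation distance, with no oscillation of the amplitude. Pulses of larger amplitude achieve this with arbitrarily small gain. For the uncorrected soliton, the critical ratio $\rho_*$ gives an improvement factor that grows at least like $\log(1/|\mu|)$.

These results have three limitations. The constants in Theorems 2 and 3 are not explicit, so these theorems do not decide the particular pair $\mu=-0.01$, $\kappa=0.09$. The exact pulses are not claimed to be stable under arbitrary perturbations. We also have not proved that the uncorrected soliton itself can travel forever.

As a suggestion for future work, the last question could be approached by determining whether the gain amplifies any oscillatory eigenmode of $Q$, including possible eigenvalues embedded in the continuous spectrum.

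## References

CHEN, R.; WANG, J. Uniqueness and nondegeneracy of positive solutions for a quadratic Schrödinger system. arXiv:2612.05010, 2026.

CONSTANTIN, P.; SAUT, J.-C. Local smoothing properties of dispersive equations. *Journal of the American Mathematical Society*, v. 1, 1988.

CRASOVAN, L.-C.; MALOMED, B. A.; MIHALACHE, D.; LEDERER, F. Exact solitary-wave solutions of $\chi^{(2)}$ Ginzburg–Landau equations. *Physical Review E*, v. 59, 1999.

DALL'AGNOL, C.; NATTI, P. L.; CIRILO, E. R.; ROMEIRO, N. M. L.; NATTI, E. R. T. Soliton propagation in lossy optical fibers. arXiv:2110.10069, 2021.

HIRSCH, M. W.; PUGH, C. C.; SHUB, M. *Invariant Manifolds*. Lecture Notes in Mathematics, v. 583. Berlin: Springer, 1977.

KAPITULA, T. Bifurcating bright and dark solitary waves for the perturbed cubic-quintic nonlinear Schrödinger equation. *Proceedings of the Royal Society of Edinburgh A*, v. 128, 1998.

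KARAMZIN, Yu. N.; SUKHORUKOV, A. P. Nonlinear interaction of diffracted light beams in a medium with quadratic nonlinearity. *JETP Letters*, v. 20, 1974.

KIVSHAR, Yu. S.; MALOMED, B. A. Dynamics of solitons in nearly integrable systems. *Reviews of Modern Physics*, v. 61, 1989.

LOBANOV, V. E.; BOROVKOVA, O. V.; MALOMED, B. A. Dissipative quadratic solitons supported by a localized gain. arXiv:1410.4912, 2014.

LOPES, O. Uniqueness of a positive symmetric solution to an ODE system. *Electronic Journal of Differential Equations*, 2009.

PEREIRA, N. R.; STENFLO, L. Nonlinear Schrödinger equation including growth and damping. *Physics of Fluids*, v. 20, 1977.

SZ.-NAGY, B. Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung. *Acta Scientiarum Mathematicarum (Szeged)*, v. 10, 1941.

WEINSTEIN, M. I. Lyapunov stability of ground states of nonlinear dispersive evolution equations. *Communications on Pure and Applied Mathematics*, v. 39, 1986.
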